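\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\zQ}{\zeta_{|Q|}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Nc}{\mathcal N}

\begin{document}

\title[Gaps between zeros of Epstein zeta-functions: a short proof]{Gaps between zeros of Epstein zeta-functions\\ on the critical line: a short proof with exponent $1/3$}
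\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E45, 11M41; Secondary 11L07, 11R42}
\keywords{Epstein zeta-function, gaps between zeros, Weyl differencing, Pell's equation}

\begin{abstract}
We prove that the Epstein zeta-function of an integral binary quadratic form, either positive definite or indefinite of
non-square discriminant, vanishes on the critical line within distance $T^{1/3+\eps}$ of every large height $T$. This
contains the recent theorem of Baier, Srinivas and Sangale, whose exponent is $2/5$, and the proof is much shorter. It
uses no Voronoi formula and no stationary phase expansion. The critical Dirichlet polynomial is written as an average of
quadratic exponential sums. One Weyl differencing leads to a lattice point problem, which is solved by Pell's equation
and the divisor bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

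\subsection{Epstein zeta-functions and their zeros}
Let $Q(v)=av_1^2+bv_1v_2+cv_2^2$ have integer coefficients, and put $\Delta=|b^2-4ac|$. If $Q$ is positive definite, we
write $r_Q(n)$ for the number of $v\in\Z^2$ with $Q(v)=n$, and the Epstein zeta-function \cite{Ep} is
\[
\zeta_Q(s)=\sum_{n\ge1}r_Q(n)n^{-s}\qquad(\sigma=\Re s>1).
\]
One asks for which $\alpha$ all intervals $[T,T+T^{\alpha+\eps}]$ with $T$ large contain the ordinate of a zero on the
line $\sigma=\frac12$. Potter and Titchmarsh \cite{PT} obtained $\alpha=1/2$. Sankaranarayanan \cite{Sa} sharpened the
factor $T^\eps$ to a logarithm, and also treated ideal classes of real quadratic fields, which correspond to indefinite
forms. In the definite case, Jutila and Srinivas \cite{JS} reached $5/11$, and Baier, Srinivas and Sangale \cite{BSS1}
reached $3/7$.

The closest earlier work is the recent paper \cite{BSS2} of the last three authors. It gives $\alpha=2/5$ for all
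definite and indefinite forms with $\Delta$ not a square, and $\alpha=1/3$ for primitive definite forms with
$\Delta=4j^2$, $j$ odd. The value $1/3$ is also Jutila's exponent for cusp forms of level one \cite{Ju}. Our purpose is
to give a simpler proof of the results of \cite{BSS2} on zeros. The proof turns out to yield $1/3$ in every case.

\subsection{Where the difficulty lies}
The method of Hardy and Littlewood \cite{HL} produces a zero within distance $HT^\eps$ of $T$ once the critical
Dirichlet polynomial
\begin{equation}\label{eq:crit}
\Pc_Q=\sum_{n\ge1}\frac{r_Q(n)}{\sqrt n}\Bigl(\frac{x_*}n\Bigr)^{iT}\eta\Bigl(H\log\frac n{x_*}\Bigr),
\qquad x_*=\frac{T\sqrt\Delta}{2\pi},
\end{equation}
is known to be $o(1)$; here $\eta$ is a bump function. The sum has length $\asymp T/H$, so cancellation is needed as
soon as $H<T^{1/2}$.

In \cite{JS,BSS1,BSS2} the first step is to approximate $1/\sqrt\Delta$ by a fraction and to apply a twisted Voronoi
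formula, followed by a saddle point analysis of Bessel transforms. For non-square $\Delta$ the new sum is no shorter
than the old one, and its phase has a degenerate part. In \cite{BSS2} it is estimated by differencing, a study of the
Hessian, an angular decomposition controlled by o-minimality, the B-process and van der Corput's estimate. We estimate
\eqref{eq:crit} without passing to this dual sum.

\subsection{Results}
For indefinite $Q$ we always assume that $\Delta$ is not a square. The group
$\Ga=\{g\in SL_2(\Z):Q\circ g=Q\}$ is then infinite, and $r_Q(n)$, $n\ne0$, denotes the number of $\Ga$-orbits of
solutions of $Q(v)=n$. In the notation of \cite{BSS2},
\[
\zQ(s)=\sum_{n\ge1}\frac{r_Q(n)+r_Q(-n)}{n^s},\qquad\Xi^-_Q(s)=\sum_{n\ge1}\frac{r_Q(n)-r_Q(-n)}{n^s}.
\]

\begin{mainthm}[Positive definite forms]\label{thm:A}
For any positive definite integral form $Q$, any $\eps>0$ and all $T\ge T_0(\eps,Q)$, there is a zero $\frac12+i\gamma$
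of $\zeta_Q$, of odd order, with $|\gamma-T|\le T^{1/3+\eps}$.
\end{mainthm}

\begin{mainthm}[Indefinite forms]\label{thm:B}
Suppose that $Q$ is indefinite and $\Delta$ is not a square. Let $Z$ be one of $\zQ$ and $\Xi_Q^-$, with $Z\not\equiv0$.
For any $\eps>0$ and all $T\ge T_0(\eps,Q)$, there is a zero $\frac12+i\gamma$ of $Z$, of odd order, with
$|\gamma-T|\le T^{1/3+\eps}$.
\end{mainthm}

For non-square $\Delta$ both theorems come from the following estimate.

\begin{mainthm}[The critical Dirichlet polynomial]\label{thm:C}
Suppose that $Q$ is positive definite or indefinite and $\Delta$ is not a square. Let $\eta\ge0$ be smooth and supported
in $[-1,1]$. Then
\[
\Pc_Q\ll_{Q,\eta,\eps}T^{1/6+\eps}H^{-1/2}\qquad(T^{1/3}\le H\le T^{2/5}).
\]
\end{mainthm}

We add three comments.

(i) Theorems~\ref{thm:A} and~\ref{thm:B} contain both main theorems on zeros of \cite{BSS2}, including the part on
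square $\Delta$.

(ii) Theorem~\ref{thm:A} also covers $\Delta=4j^2$ with $j$ even, for which an exponent below $1/2$ is left open in
\cite{BSS2}.

(iii) The Voronoi formula for indefinite forms established in \cite{BSS2} plays no role in our argument. Since it
follows quickly from the same set-up, we derive it at the end (Proposition~\ref{prop:voronoi}).

\subsection{The method}
The sum \eqref{eq:crit} runs over the lattice points near a conic of size $T^{1/2}$. We cut this region into boxes of
length $T^{1/6}$ along the conic. On each box the phase is essentially a quadratic polynomial, so that after one
differencing only linear phases remain.

\emph{Classical ingredients.} Two-dimensional differencing of the untransformed lattice sum, with shifts of length up to
$T^{1/6}$, is Titchmarsh's method for bounding $\zeta_Q(\frac12+it)$; see \cite{Ti} and Blomer \cite{Bl}. In \cite{BSS2}
two-dimensional differencing is applied to the dual sum. The unfolding of a sum over $\Ga$-orbits is due to Hecke
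\cite{He}. Bounding a quadratic exponential sum by a lattice point count, and averaging such counts over rotations, are
familiar from work on values of quadratic forms \cite{Go,EMM}. The lower bound in the zero detection is an easy case of
a theorem of Ramachandra \cite{Ra}, which we prove directly.

\emph{The new step.} Our boxes are longer than they are thick, and the whole saving comes from this. The resulting
lattice point problem in $\R^4$ is therefore unbalanced. However, because the conic is $Q=x_*$, the lattice admits an
action of the solutions of Pell's equation for $\Delta$, \emph{even when $Q$ is definite}. A suitable solution balances
the problem, and the divisor bound then solves it (Lemma~\ref{lem:count}). Pell's equation has been used in a different
way for Weyl sums with a quadratic irrational coefficient by Heath-Brown \cite{HB}.

\emph{The square case.} Here Poisson summation gives $\Pc_Q\ll1$. This is enough, because a Riesz product of the type
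used by Salem and Zygmund \cite{SZ} shows that the local mean of $|\zeta_Q|$ tends to infinity.

\subsection{Organisation and conventions}
Section~\ref{sec:outline} fixes the notation and sketches the argument. Sections~\ref{sec:forms} and~\ref{sec:FE}
contain classical material, with proofs. The core of the paper is Sections~\ref{sec:transf} and~\ref{sec:expsum}.
Section~\ref{sec:proof} deduces the theorems for non-square $\Delta$, Section~\ref{sec:square} deals with square
$\Delta$, and Section~\ref{sec:remarks} contains complements.

We write $\e(x)=\e^{2\pi ix}$, and $|z|$ is the Euclidean norm. Throughout, $T$ is large and $0<\eps\le\frac1{30}$.
Implied constants may depend on $Q$, $\eta$, $\eps$, on orders of derivatives, and on an arbitrarily large exponent $B$.

\section{Outline of the proof}\label{sec:outline}

\subsection{A common model for the two cases}
Let $\kappa=1$ if $Q$ is definite and $\kappa=-1$ if $Q$ is indefinite. For $z=(x,y)$ and $z'=(x',y')$ put
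\[
\langle z,z'\rangle=xx'+\kappa yy',\qquad q(z)=\langle z,z\rangle,\qquad
g_\theta=\exp\begin{pmatrix}0&-\kappa\theta\\ \theta&0\end{pmatrix}.
\]
Thus $g_\theta$ is a Euclidean or hyperbolic rotation, and it preserves $\langle\,,\rangle$. Fix a linear map $\iota$ of
$\R^2$ such that
\[
Q(v)=\tfrac12\sqrt\Delta\,q(\iota v),\qquad\text{and put}\qquad\La=\iota\Z^2,\qquad\La_\theta=g_\theta\La .
\]
The family $\La_\theta$ has a period $\Pi$, specified in \S\ref{subsec:unfold}. We denote by $Z(s)=\sum c(n)n^{-s}$ the
function in Theorem~\ref{thm:A} or~\ref{thm:B}, and set $p=1$ for $Z=\Xi_Q^-$ and $p=0$ otherwise.

\subsection{The three steps}
For $T^{1/3}\le H\le T^{2/5}$ we use the parameters
\begin{equation}\label{eq:param}
R=(T/\pi)^{1/2},\qquad U=R/H,\qquad L=R^{1/3},\qquad\text{so that}\qquad1\le U\le L .
\end{equation}
The conic $Q=x_*$ corresponds to $q=R^2$. A box has thickness $\asymp U$ and length $\asymp L$.

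\emph{Step 1: zero detection.} If $Z$ has no zero of odd order on the critical line near height $T$, then its critical
Dirichlet polynomial is $\gg1$ (Proposition~\ref{prop:zerodet}).

\emph{Step 2: transformation.} There is a function $F$, supported in one box and with quadratic phase, such that
(Proposition~\ref{prop:transf})
\[
\Pc_Q\ll\frac1L\int_0^\Pi|S(\theta)|\,d\theta,\qquad S(\theta)=\sum_{z\in\La_\theta}F(z).
\]

\emph{Step 3: the double exponential sum.} The sum $S(\theta)$ has $O(UL)$ terms. For non-square $\Delta$ its mean
square is $\ll ULT^\eps$ (Theorem~\ref{thm:S}). Hence $\Pc_Q\ll(U/L)^{1/2}T^\eps$, and $U/L\le T^{1/3}/H$.

\section{Binary forms: dual lattice, unfolding, two counting lemmas}\label{sec:forms}

\subsection{The dual lattice}
Let $A=\bigl(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\bigr)$. Then $\det A=\kappa\Delta$ and
$\langle\iota v,\iota v'\rangle=v^TAv'/\sqrt\Delta$. Taking determinants, we see that $\La_\theta$ has covolume $1$. The
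dual of $\La$ with respect to $\langle\,,\rangle$ is $\La^*=\iota(\sqrt\Delta A^{-1}\Z^2)$, and that of $\La_\theta$ is
$\La_\theta^*=g_\theta\La^*$. Poisson summation reads
\[
\sum_{z\in\La_\theta}F(z)=\sum_{m\in\La_\theta^*}\widehat F(m),\qquad
\widehat F(m)=\int_{\R^2}F(z)\e(-\langle m,z\rangle)\,dz .
\]
The matrices $A$ and $\Delta A^{-1}$ are integral, and therefore
\begin{equation}\label{eq:incl}
\sqrt\Delta\,\La_\theta\subset\La_\theta^*,\qquad\sqrt\Delta\,\La_\theta^*\subset\La_\theta .
\end{equation}

\subsection{Automorphs and unfolding}\label{subsec:unfold}
In the definite case put $\Pi=2\pi$, and $r_Q(n)=0$ for $n<0$. In the indefinite case $\iota\Ga\iota^{-1}$ is an
infinite discrete subgroup of $\{\pm g_\theta\}$ containing $-1$. Hence it equals $\{\pm g_{j\Pi}:j\in\Z\}$ for some
$\Pi>0$.

For $n\ne0$ let $C_n$ be the conic $q(z)=2n/\sqrt\Delta$. Each component of $C_n$ is an orbit $\theta\mapsto g_\theta z$,
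and we give it the measure $d\theta$. Along an orbit,
\begin{equation}\label{eq:ode}
dx=-\kappa y\,d\theta,\qquad dy=x\,d\theta .
\end{equation}

\begin{lemma}[Unfolding]\label{lem:unfold}
If $F$ is continuous on $\R^2$ and $F(z)\ll(1+|z|)^{-3}$, then
\[
\int_0^\Pi\sum_{0\ne z\in\La_\theta}F(z)\,d\theta=\sum_{n\ne0}r_Q(n)\int_{C_n}F\,d\theta .
\]
\end{lemma}
\begin{proof}
The left side converges absolutely. It is the sum of the integrals of $F$ over the arcs
$\{g_\theta\iota v:0\le\theta<\Pi\}$, $v\ne0$. In the definite case each such arc is the whole circle $C_{Q(v)}$. In the
indefinite case, as $v$ runs through a $\Ga$-orbit, the arcs cover both branches of the hyperbola $C_{Q(v)}$ exactly once.
\end{proof}

\subsection{Two counting lemmas}

\begin{lemma}\label{lem:angle}
Let $z\ne0$ and $\delta>0$. The set of $\theta\in[0,\Pi]$ for which a given coordinate of $g_\theta z$ lies in
$[-\delta,\delta]$ has measure $\ll\delta/|z|$.
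\end{lemma}
\begin{proof}
We may suppose that $\delta/|z|$ is small. The coordinate is a linear combination of $\cos\theta$ and $\sin\theta$, or of
$\e^\theta$ and $\e^{-\theta}$, so the set consists of $O(1)$ intervals. Since $|g_\theta z|\asymp|z|$, the other
coordinate has modulus $\gg|z|$ on these intervals. By \eqref{eq:ode} it is, up to sign, the derivative of the given one.
\end{proof}

\begin{lemma}[Divisor bound]\label{lem:divisor}
Let $Y\ge2$. Uniformly in $n\in\Z$, there are $\ll Y^\eps$ vectors $v\in\Z^2$ with $|v|\le Y$ and $Q(v)=n$.
\end{lemma}
\begin{proof}
The integer $d=b^2-4ac$ is not a square, so $a\ne0$. The algebraic integer $2av_1+bv_2+v_2\sqrt d$ determines $v$ and has
norm $4an\ll Y^2$. If $n=0$, then $v=0$. Otherwise the number of ideals of norm $|4an|$ in $\Q(\sqrt d)$ is at most the
number of divisors of $|4an|$, which is $\ll Y^{\eps/2}$. The unit group has rank at most one, so each ideal has
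$O(\log Y)$ generators with both conjugates $O(Y)$.
\end{proof}

\section{Functional equations}\label{sec:FE}

The following facts go back to Epstein \cite{Ep} and Hecke \cite{He}. Put
\[
G(s)=\Bigl(\frac{\sqrt\Delta}{2\pi}\Bigr)^s\Ga(s)\quad(\kappa=1),\qquad
G(s)=\Bigl(\frac{\sqrt\Delta}{\pi}\Bigr)^s\Ga\Bigl(\frac{s+p}2\Bigr)^2\quad(\kappa=-1).
\]

\begin{proposition}\label{prop:FE}
The series $Z(s)$ converges absolutely for $\sigma>1$. It extends to a function holomorphic in $\C$ except for at most a
simple pole at $s=1$, with polynomial growth in vertical strips. The product $G(s)Z(s)$ is invariant under
$s\mapsto1-s$, and it is real for $\sigma=\frac12$.
\end{proposition}
\begin{proof}
For $u>0$ let $\Theta(u)=\int_0^\Pi\sum_{z\in\La_\theta}q(z)^p\e^{-\pi u|z|^2}d\theta$, with $q^0=1$. The Euclidean Fourier
transform multiplies $q(z)^p\e^{-\pi|z|^2}$ by $(-1)^p$; recall that $q=x^2-y^2$ if $p=1$. The Euclidean dual of the
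unimodular lattice $\La_\theta$ is its rotation by a right angle, and this rotation also multiplies $q^p$ by $(-1)^p$.
So Poisson summation gives $\Theta(1/u)=u^{1+2p}\Theta(u)$.

Let $\Theta_0=(1-p)\Pi$ be the contribution of $z=0$. The integral
\[
\int_0^\infty(\Theta(u)-\Theta_0)u^{s+p}\frac{du}u
=\pi^{-s-p}\Ga(s+p)\int_0^\Pi\sum_{0\ne z\in\La_\theta}\frac{q(z)^p}{|z|^{2s+2p}}\,d\theta
\]
converges absolutely for $\sigma>1$. Splitting it at $u=1$ shows that it continues to a function invariant under
$s\mapsto1-s$. This function is bounded in vertical strips, apart from simple poles at $0$ and $1$ if $p=0$.

We unfold the right side as in Lemma~\ref{lem:unfold}, whose proof needs only absolute convergence. On $C_n$ we have
$|z|^2=2|n|/\sqrt\Delta$ if $\kappa=1$, and $|z|^2=(2|n|/\sqrt\Delta)\cosh2\theta$ if $\kappa=-1$. Since
$\int_\R(\cosh2\theta)^{-s}d\theta=2^{s-2}\Ga(\frac s2)^2/\Ga(s)$, the result is $2\pi G(s)Z(s)$, respectively
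$\frac12(2/\pi)^pG(s)Z(s)$. The pole at $0$ is accounted for by $G$. Polynomial growth follows from Stirling's formula and
the Phragm\'en--Lindel\"of principle. The last assertion holds because the $c(n)$ are real.
\end{proof}

\section{Transformation of the critical Dirichlet polynomial}\label{sec:transf}

\subsection{Zero detection}\label{subsec:zerodet}
In this subsection $H=T^{1/3+\eps}$ and $\eta=\eta_0*\eta_0$, where $\eta_0\ge0$ is smooth, even, supported in
$[-\frac12,\frac12]$, and $\int\eta_0^2=1$. Then $\eta(0)=1$ and
\[
\eta(x)=\int_\R\omega(u)\e^{-iux}du,\qquad\omega(u)=\frac1{2\pi}\Bigl(\int_\R\eta_0(x)\e^{iux}dx\Bigr)^2 .
\]
The function $\omega$ is entire, non-negative on $\R$, and $\ll(1+|u|)^{-B}$ for $|\Im u|\le1$. Let $\mu$ be the positive
measure $H^{-1}\omega((t-T)/H)\,dt$ on the interval $|t-T|\le HT^\eps$. For $X>0$ put
\[
\Pc(X)=\sum_{n\ge1}\frac{c(n)}{\sqrt n}\Bigl(\frac Xn\Bigr)^{iT}\eta\Bigl(H\log\frac nX\Bigr),
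\qquad\text{and let}\qquad I=\int|Z(\tfrac12+it)|\,d\mu(t).
\]
We set $c(X)=0$ for $X\notin\Z$. Since $H\to\infty$,
\begin{equation}\label{eq:fixedX}
\Pc(X)=c(X)X^{-1/2}\qquad\text{for fixed $X$ and large $T$.}
\end{equation}

\begin{lemma}\label{lem:mean}
For $0<X\le T^2$ we have $\Pc(X)=\int Z(\frac12+it)X^{it}d\mu(t)+O(T^{-1})$.
\end{lemma}
\begin{proof}
In the integral for $\eta$, move the contour to $\Im u=-1/H$. Summing over $n$, we get
\[
\Pc(X)=\int_{\Im u=-1/H}Z\bigl(\tfrac12+i(T+Hu)\bigr)X^{i(T+Hu)}\omega(u)\,du,
\]
where $Z$ is evaluated on $\sigma=\frac32$. Now move the contour back to $\R$. The possible pole has $\Re u=-T/H$ and
contributes $\ll X^{1/2}(T/H)^{-B}\ll T^{-1}$. The range $|u|>T^\eps$ contributes $\ll T^{-1}$, by the decay of $\omega$
and the polynomial growth of $Z$.
\end{proof}

\begin{proposition}\label{prop:zerodet}
We have $I\gg1$. If $Z$ has no zero $\frac12+i\gamma$ of odd order with $|\gamma-T|\le HT^\eps$, then
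$|\Pc(x_*)|=(1+o(1))I$.
\end{proposition}
\begin{proof}
Fix $n_0$ with $c(n_0)\ne0$. By \eqref{eq:fixedX} and Lemma~\ref{lem:mean}, $I\ge|c(n_0)|n_0^{-1/2}-O(T^{-1})\gg1$.

Let $\vartheta(t)$ be a continuous argument of $G(\frac12+it)$. By Stirling's formula,
$\vartheta'(t)=\log(t\sqrt\Delta/2\pi)+O(1/t)$. As $HT^\eps\le T^{2/5}$, on the support of $\mu$ we have
\[
\vartheta(t)=\vartheta(T)+(t-T)\log x_*+O(T^{-1/5}).
\]
Under the hypothesis, the real function $\e^{i\vartheta(t)}Z(\frac12+it)$ does not change sign there. Hence
$Z(\frac12+it)x_*^{it}$ is a constant of modulus one times $|Z(\frac12+it)|(1+O(T^{-1/5}))$. Now apply
Lemma~\ref{lem:mean} with $X=x_*$.
\end{proof}

\subsection{Reduction to quadratic exponential sums}
Now let $H$ and $\eta\not\equiv0$ be as in Theorem~\ref{thm:C}, and let $R,U,L$ be given by \eqref{eq:param}. In this
subsection $\Delta$ may be a square if $Q$ is definite. Let $V(u)=u^{-1/2-iT}\eta(H\log u)$ for $u>0$, and $V(u)=0$
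otherwise. Define
\[
F(x,y)=\mathbf 1_{x>0}\,\frac xR\,\eta\Bigl(\frac yL\Bigr)V\Bigl(\frac{q(x,y)}{R^2}\Bigr),\qquad
S(\theta)=\sum_{z\in\La_\theta}F(z).
\]

\begin{proposition}\label{prop:transf}
We have
\begin{equation}\label{eq:PS}
\Pc_Q\ll\frac1L\int_0^\Pi|S(\theta)|\,d\theta .
\end{equation}
Moreover
\begin{equation}\label{eq:F}
F(R+x,y)=W\Bigl(\frac xU,\frac yL\Bigr)\,\e\Bigl(-Rx+\frac{x^2-\kappa y^2}2\Bigr),
\end{equation}
where $W$ is smooth, and the support of $W$ and each of its derivatives (of order $\ge0$) are bounded independently of
$T$ and $H$.
\end{proposition}
\begin{proof}
On $C_n$ we have $q/R^2=n/x_*$. If $V(n/x_*)\ne0$, the part of $C_n$ with $x>0$ is parametrised by $y$ in an interval
containing $[-L,L]$. By \eqref{eq:ode}, $x\,d\theta=dy$ there. Hence Lemma~\ref{lem:unfold} gives
\[
\int_0^\Pi S(\theta)\,d\theta=\frac LR\Bigl(\int\eta\Bigr)\sum_{n\ge1}r_Q(n)V\Bigl(\frac n{x_*}\Bigr)
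=\frac LR\Bigl(\int\eta\Bigr)x_*^{1/2}\,\Pc_Q .
\]
Since $x_*^{1/2}\asymp R$, this proves \eqref{eq:PS}.

Define $W$ by \eqref{eq:F}. If $F(R+x,y)\ne0$, then $|y|\le L$, $R+x>0$ and
\[
(R+x)^2=R^2+O(R^2/H+L^2)=R^2+O(RU),
\]
so that $x\ll U$. Thus $W$ has bounded support. By Taylor's formula,
\[
-\tfrac12\log\bigl((1+s_1)^2+\kappa s_2^2\bigr)=-s_1+\tfrac12(s_1^2-\kappa s_2^2)+\Phi(s_1,s_2),
\]
where $\Phi$ is analytic near the origin and contains only terms of degree at least three. Since
$u^{-iT}=\e(-\frac12R^2\log u)$, for bounded $u_1,u_2$ we obtain
\[
W(u_1,u_2)=\Bigl(1+\frac{u_1}H\Bigr)\eta(u_2)\Bigl(1+\frac\tau H\Bigr)^{-1/2}
\eta\Bigl(H\log\Bigl(1+\frac\tau H\Bigr)\Bigr)\,\e\Bigl(R^2\Phi\Bigl(\frac{Uu_1}R,\frac{Lu_2}R\Bigr)\Bigr).
\]
Here $\tau=2u_1+u_1^2/H+\kappa L^2u_2^2/(RU)$ is a polynomial with bounded coefficients, so the first four factors have
bounded derivatives. As $U\le L=R^{1/3}$, a derivative of order $j\ge0$ of $R^2\Phi(Uu_1/R,Lu_2/R)$ is
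$\ll R^2(L/R)^{\max(j,3)}\le1$. This deals with the last factor.
\end{proof}

\section{The double exponential sum}\label{sec:expsum}

In this section $\Delta$ is not a square. We show that $S(\theta)$ has square-root cancellation on average.

\begin{theorem}\label{thm:S}
We have $\displaystyle\int_0^\Pi|S(\theta)|^2d\theta\ll UL\,T^{5\eps}$.
\end{theorem}

Put $E=T^\eps$. To a pair of vectors $(\ell,m)$ we attach
\[
\xi=(\xi_1,\xi_2)=\ell+m,\qquad\xi'=(\xi_1',\xi_2')=\ell-m .
\]
Let $\Nc(\theta)$ be the number of pairs $(\ell,m)\in\La_\theta\times\La_\theta^*$ such that
\begin{equation}\label{eq:box}
|\xi_1|\le EU,\qquad|\xi_2|\le E/L,\qquad|\xi_1'|\le E/U,\qquad|\xi_2'|\le EL .
\end{equation}
The pair $(0,0)$ is counted, so $\Nc(\theta)\ge1$.

\subsection{Weyl differencing}

\begin{lemma}\label{lem:weyl}
For $0\le\theta\le\Pi$ we have $|S(\theta)|^2\ll UL\,\Nc(\theta)$.
\end{lemma}
\begin{proof}
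Expanding the square and applying Poisson summation in $z$, we get
\[
|S(\theta)|^2=\sum_{\ell\in\La_\theta}\sum_{z\in\La_\theta}F(z+\ell)\overline{F(z)}
=\sum_{\ell\in\La_\theta}\sum_{m\in\La_\theta^*}\int_{\R^2}F(z+\ell)\overline{F(z)}\,\e(-\langle m,z\rangle)\,dz .
\]
By \eqref{eq:F}, the integral has the same modulus as
\[
\iint W\Bigl(\frac{x+\ell_1}U,\frac{y+\ell_2}L\Bigr)\overline{W\Bigl(\frac xU,\frac yL\Bigr)}\,
\e(\xi_1'x-\kappa\xi_2y)\,dx\,dy .
\]
This vanishes unless $\ell_1\ll U$ and $\ell_2\ll L$, which leaves $O(UL)$ values of $\ell$. By partial integration it is
\[
\ll UL\,(1+U|\xi_1'|+L|\xi_2|)^{-B}.
\]
For each $\ell$ we have $\sum_m(1+|\xi_1'|+|\xi_2|)^{-3}\ll1$. Hence the pairs with $U|\xi_1'|+L|\xi_2|>E/2$ contribute
$\ll(UL)^2E^{3-B}\ll1$. Every other pair with a non-zero integral contributes $O(UL)$. It satisfies \eqref{eq:box} for
large $T$, because $\xi_1=2\ell_1-\xi_1'$ and $\xi_2'=2\ell_2-\xi_2$.
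\end{proof}

\subsection{The lattice point problem}

\begin{lemma}\label{lem:count}
We have $\displaystyle\int_0^\Pi\Nc(\theta)\,d\theta\ll T^{5\eps}$.
\end{lemma}
\begin{proof}
\emph{Step 1: balancing by a unit.} Since $\Delta$ is not a square, we can fix positive integers $t_0,u_0$ with
$t_0^2-\Delta u_0^2=1$. Put $\lambda=t_0+u_0\sqrt\Delta$. By \eqref{eq:incl}, the map
\[
(\ell,m)\longmapsto\bigl(t_0\ell+u_0\sqrt\Delta\,m,\ t_0m+u_0\sqrt\Delta\,\ell\bigr)
\]
is a bijection of $\La_\theta\times\La_\theta^*$; its inverse is obtained by changing the sign of $u_0$. It takes
$(\xi,\xi')$ to $(\lambda\xi,\lambda^{-1}\xi')$. Apply it $j$ times, where $\lambda^j\asymp(L/U)^{1/2}$, and put
$M=(UL)^{1/2}$. It follows that $\Nc(\theta)$ is at most the number of pairs in $\La_\theta\times\La_\theta^*$ with
\begin{equation}\label{eq:balanced}
\xi_1\ll EM,\qquad\xi_2\ll E/M,\qquad\xi_1'\ll E/M,\qquad\xi_2'\ll EM .
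\end{equation}

\emph{Step 2: the pairs that can occur.} Write such a pair as $(g_\theta\ell,g_\theta m)$, now with
$(\ell,m)\in\La\times\La^*$. Then \eqref{eq:balanced} implies
\begin{equation}\label{eq:nec}
|\ell|,|m|\ll EM,\qquad q(\ell)-q(m)=\langle\xi,\xi'\rangle=\xi_1\xi_1'+\kappa\xi_2\xi_2'\ll E^2 .
\end{equation}
These conditions on $(\ell,m)$ do not involve $\theta$. By \eqref{eq:incl}, $\sqrt\Delta\,m=\iota v$ with $v\in\Z^2$ and
$|v|\ll EM\le T$. For given $\ell$, the integer $Q(v)=\frac12\Delta^{3/2}q(m)$ takes $O(E^2)$ values. By
Lemma~\ref{lem:divisor}, each $\ell$ therefore occurs in \eqref{eq:nec} with $\ll E^2T^\eps=E^3$ vectors $m$.

\emph{Step 3: integration over $\theta$.} Fix a pair satisfying \eqref{eq:nec} with $\ell\ne0$. One of the vectors
$\ell\pm m$ has length at least $|\ell|$. For either choice of sign, \eqref{eq:balanced} requires a specified coordinate
of $g_\theta(\ell\pm m)$ to be $\ll E/M$. By Lemma~\ref{lem:angle}, this confines $\theta$ to a set of measure
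$\ll E/(M|\ell|)$. For $\ell=0$ we bound the measure by $\Pi$. Hence
\[
\int_0^\Pi\Nc(\theta)\,d\theta\ll E^3\Bigl(1+\sum_{\substack{\ell\in\La\\0<|\ell|\ll EM}}\frac E{M|\ell|}\Bigr)\ll E^5 .
\qedhere
\]
\end{proof}

Theorem~\ref{thm:S} follows from Lemmas~\ref{lem:weyl} and~\ref{lem:count}.

\section{Proof of the theorems for non-square $\Delta$}\label{sec:proof}

By \eqref{eq:PS}, the Cauchy--Schwarz inequality and Theorem~\ref{thm:S},
\[
\Pc_Q\ll\frac{(UL)^{1/2}}L\,T^{3\eps}=\Bigl(\frac{R^{2/3}}H\Bigr)^{1/2}T^{3\eps}\le T^{1/6+3\eps}H^{-1/2}.
\]
As $\eps$ can be taken arbitrarily small, this is Theorem~\ref{thm:C}.

Now take $H=T^{1/3+\eps}$ and $\eta$ as in \S\ref{subsec:zerodet}. In the definite case $\Pc(x_*)=\Pc_Q$. In the
indefinite case $\Pc(x_*)=\Pc_Q+(-1)^p\Pc_{-Q}$, because $r_Q(-n)=r_{-Q}(n)$. Theorem~\ref{thm:C}, with $\eps/4$ in place
of $\eps$, gives $\Pc(x_*)\ll T^{-\eps/4}$. By Proposition~\ref{prop:zerodet}, $Z$ must have a zero $\frac12+i\gamma$ of
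odd order with $|\gamma-T|\le T^{1/3+2\eps}$. This proves Theorem~\ref{thm:B}, and Theorem~\ref{thm:A} for non-square
$\Delta$.\qed

\section{Positive definite forms with square $\Delta$}\label{sec:square}

Let $Q$ be positive definite with $\Delta=f^2$, $f$ a positive integer. Dividing $Q$ by a constant does not change the
zeros of $\zeta_Q$, so we may assume that $Q$ is primitive. Take $H$ and $\eta$ as in \S\ref{subsec:zerodet}. By
Proposition~\ref{prop:zerodet}, the remaining case of Theorem~\ref{thm:A} follows from Lemmas~\ref{lem:upper}
and~\ref{lem:lower} below.

\begin{lemma}\label{lem:upper}
We have $\Pc_Q\ll1$.
\end{lemma}
\begin{proof}
Put $F_1(z)=F(z)\e(q(z)/2)$. For $z=g_\theta\iota v$, the factor $\e(-q(z)/2)=\e(-Q(v)/f)$ depends only on $v\bmod f$.
Poisson summation in each of the $f^2$ residue classes gives
\[
|S(\theta)|\le\sum_{m\in f^{-1}\La^*}|\widehat{F_1}(g_\theta m)| .
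\]
By \eqref{eq:F}, $F_1(R+x,y)=\e(R^2/2)\,W(x/U,y/L)\,\e(x^2)$. Integrating first over $y$, we get
\[
|\widehat{F_1}(m)|=L\,\Bigl|\int W_1(x/U)\,\e(x^2-m_1x)\,dx\Bigr|,\qquad W_1(u)=\int W(u,u_2)\e(-Lm_2u_2)\,du_2 .
\]
The function $W_1$ has bounded support, and it and its derivatives are $\ll\rho:=(1+L|m_2|)^{-4}$. Integrals of
$\e(x^2)$ over intervals are bounded, so the $x$-integral is $\ll\rho$ by partial integration. If $|m_1|/U$ exceeds a
large constant, the phase has derivative of modulus $\asymp|m_1|$ on the support, and two partial integrations give the
bound $\rho U(U|m_1|)^{-2}$. Since $U,L\ge1$, we conclude that
\[
\widehat{F_1}(m)\ll L\rho\,(1+|m_1|/U)^{-2}\le L\,(1+|m|/U)^{-2}(1+L|m_2|)^{-2}.
\]
For $m\ne0$ we have $\int_0^{2\pi}(1+L|m||\sin\theta|)^{-2}d\theta\ll(L|m|)^{-1}$. Therefore
\[
\int_0^{2\pi}|S(\theta)|\,d\theta\ll L+\sum_{0\ne m\in f^{-1}\La^*}\frac{(1+|m|/U)^{-2}}{|m|}\ll L+U\ll L,
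\]
and the lemma follows from \eqref{eq:PS}.
\end{proof}

\begin{fact}[Dirichlet, Weber; {\cite[Thm.~9.12]{Cox}}]\label{fact:weber}
The primes represented by a primitive positive definite integral binary quadratic form have positive Dirichlet density.
In particular, the sum of their reciprocals diverges.
\end{fact}

\begin{lemma}\label{lem:lower}
We have $I\to\infty$ as $T\to\infty$.
\end{lemma}
\begin{proof}
Fix distinct primes $p_1,\dots,p_J$ represented by $Q$. Put $\Sigma=\sum_j1/p_j$ and $\alpha_j=(p_j\Sigma)^{-1/2}$, so
that $\sum_j\alpha_j^2=1$. Consider
\[
D(t)=\prod_{j\le J}\bigl(1+\alpha_j(p_j^{it}-p_j^{-it})\bigr)=\sum_Xd_XX^{it},
\]
where $X$ runs over a fixed finite set of positive rationals. Since $p_j^{it}-p_j^{-it}$ is purely imaginary,
$|D(t)|^2\le\prod_j(1+4\alpha_j^2)\le\e^4$. Moreover $d_X\ge0$ if $X$ is an integer, and $d_{p_j}=\alpha_j$. By
Lemma~\ref{lem:mean} and \eqref{eq:fixedX},
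\[
\e^2I+o(1)\ge\Bigl|\sum_Xd_X\Pc(X)\Bigr|=\sum_{X\in\Z}\frac{d_Xr_Q(X)}{\sqrt X}
\ge\sum_{j\le J}\frac{\alpha_j}{\sqrt{p_j}}=\Sigma^{1/2}.
\]
By Fact~\ref{fact:weber}, $\Sigma$ can be made arbitrarily large.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Further remarks}\label{sec:remarks}

Nothing in this section is needed for Theorems~\ref{thm:A}--\ref{thm:C}.

\begin{remark}[The role of Pell's equation]
Lemma~\ref{lem:count} fails for definite forms with $\Delta=f^2$ when $L/U$ is a large enough power of $T$. In that case
$f\La\subset\La\cap\La^*$, and the pairs $(g_\theta\ell,-g_\theta\ell)$ with $\ell\in f\La$ contribute $\gg L/U$ to the
integral of $\Nc$. This cancels the saving $U/L$. It agrees with the main term of constant size found in \cite{BSS2}
for $4\mid f$.
\end{remark}

Finally we derive the Voronoi formula of \cite{BSS2} from Lemma~\ref{lem:unfold}, by the Poisson summation argument
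that is customary for definite forms. Let $Q$ be indefinite, and let $h$ and $k\ge1$ be coprime integers. For
$w\in\Z^2$ put
\[
Q^*(w)=cw_1^2-bw_1w_2+aw_2^2,\qquad\mathcal G(w)=\sum_{v\bmod k}\e\Bigl(\frac{hQ(v)+v\cdot w}k\Bigr).
\]
Both functions are invariant under $\Ga^*=\{g^{-T}:g\in\Ga\}$. Note that $\Pi$ is the logarithm of the fundamental unit
of norm one attached to $Q$.

\begin{proposition}[Baier, Srinivas and Sangale \cite{BSS2}]\label{prop:voronoi}
If $\varphi\in C^3$ has compact support in $(0,\infty)$, then
\[
\sum_{n\ge1}r_Q(n)\e\Bigl(\frac{hn}k\Bigr)\varphi(n)=\frac1{k^2\sqrt\Delta}\sum_{w\in\Ga^*\backslash\Z^2}\mathcal G(w)
\int_0^\infty\varphi(u)\,\mathcal K_w\Bigl(\frac{4\pi\sqrt{|Q^*(w)|u}}{k\sqrt\Delta}\Bigr)du .
\]
Here $\mathcal K_w$ is the constant $\Pi$ if $w=0$, the Bessel function $4K_0$ if $Q^*(w)>0$, and $-2\pi Y_0$ if
$Q^*(w)<0$.
\end{proposition}
\begin{proof}
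On the cone $x>|y|$ use the coordinates $(u,\alpha)$ given by $z=g_\alpha\bigl((2u/\sqrt\Delta)^{1/2},0\bigr)$, in which
$dz=du\,d\alpha/\sqrt\Delta$. Fix $\beta\in C_c^\infty(\R)$ with $\int\beta=1$. Let $F_2=\varphi(u)\beta(\alpha)$ on the
cone and $F_2=0$ elsewhere, so that $\widehat{F_2}(m)\ll_\varphi(1+|m|)^{-3}$. By Lemma~\ref{lem:unfold} and Poisson
summation modulo $k$, the left side equals
\[
\int_0^\Pi\sum_{v\in\Z^2}\e\Bigl(\frac{hQ(v)}k\Bigr)F_2(g_\theta\iota v)\,d\theta
=\frac1{k^2}\sum_{w\in\Z^2}\mathcal G(w)\int_0^\Pi\widehat{F_2}\Bigl(\frac{g_\theta m_w}k\Bigr)d\theta,
\]
where $m_w=\iota(\sqrt\Delta A^{-1}w)$ and $q(m_w)=-2Q^*(w)/\sqrt\Delta$. The term $w=0$ is as stated. As $w\ne0$ runs
through a $\Ga^*$-orbit, $m_w$ runs through an orbit of $\{\pm g_{j\Pi}\}$. So the corresponding integrals add up to
\[
\lim_{N\to\infty}\int F_2(z)\int_{-N}^N2\cos\Bigl(\frac{2\pi\langle g_\theta m_w,z\rangle}k\Bigr)d\theta\,dz .
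\]
Put $Y=4\pi\sqrt{|Q^*(w)|u}/(k\sqrt\Delta)$. Up to sign and a translation in $\theta$, the argument of the cosine is
$Y\sinh\theta$ if $Q^*(w)>0$, and $Y\cosh\theta$ if $Q^*(w)<0$. By partial integration, the inner integral converges
uniformly on the support of $F_2$. Its limit is $\mathcal K_w(Y)$, since \cite[\S\S6.21--6.22]{Wat}
\[
\int_0^\infty\cos(Y\sinh\theta)\,d\theta=K_0(Y),\qquad\int_0^\infty\cos(Y\cosh\theta)\,d\theta=-\frac\pi2Y_0(Y).\qedhere
\]
\end{proof}

\end{document}
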